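\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\us}{\chi_{\mathrm{us}}}
\newcommand{\lvr}{\chi_{l\textrm{-vr}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Tight Bounds on Vertex Rankings of Minor-Closed Families and Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $l$-vertex ranking of a graph is a coloring by integers in which the highest color on every path of length at most $l$ occurs once. For every fixed $l\ge2$ and every proper minor-closed family, we determine up to a constant factor how many colors are needed for its $n$-vertex graphs. The answer is $\Theta(\log n/\log^{(k)}n)$, where $\log^{(k)}$ is the $k$-fold logarithm and $k$ is an explicit parameter of the family. For $K_t$-minor-free graphs $k=t-1$; the best previous upper bound was $O(\log n)$. We also prove a sublogarithmic bound for every family of bounded expansion, and the tight bound $\Theta(n^{1/3})$ for degenerate graphs when $l\in\{2,3\}$.
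\end{abstract}

\section{Introduction}

In a vertex ranking of a graph, any two vertices of the same color are separated by the vertices of higher colors. Karpas, Neiman and Smorodinsky \cite{KNS15} studied what happens when only short paths have to be blocked.

\begin{definition}
An \emph{$l$-vertex ranking} of a graph $G$ is a coloring of its vertices from a linearly ordered set, such that every path of length at most $l$ joining two distinct vertices of equal color passes through a vertex of higher color. The least number of colors in such a coloring is the \emph{$l$-vr-number} $\lvr(G)$. For $l=2$ it is also called the \emph{us-number} (for unique-superior) and is denoted by $\us(G)$.
\end{definition}

They proved that $n$-vertex graphs excluding a fixed minor satisfy $\lvr(G)=O(l\log n)$, and that the largest us-number of an $n$-vertex tree is $\Theta(\log n/\log\log n)$. For $d$-degenerate graphs, with $d\ge2$ fixed, they placed the largest us-number between $\Omega(n^{1/3})$ and $O(\sqrt n)$. We close the gap in both settings.

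\subsection{Related Work}

Bose, Dujmovi\'c, Javarsineh and Morin \cite{BDJM20} showed that, for fixed $l\ge 2$, the right order is $\log n/\log^{(3)}n$ for planar and bounded genus graphs, and $\log n/\log^{(t+1)}n$ for graphs of treewidth $t$. For graphs excluding an apex graph as a minor they obtained $O(\log n/\log^{(c)}n)$, with $c$ a constant coming from a product structure theorem. Such a theorem is not available when the excluded minor is not an apex graph. To our knowledge, $O(\log n)$ has remained the best bound already for $K_6$-minor-free graphs.

For $d$-degenerate graphs, Iacono, Micek, Morin and Reed \cite{IMMR24} proved $\lvr(G)=O(n^{1-2/(2r+1)}\log n)$, where $r=\lfloor l/2\rfloor$. Their argument in fact gives the factor $\log^{5/6}n$ in place of $\log n$.

Centered colorings and weak coloring numbers are related notions, which stay bounded as $n$ grows in any proper minor-closed family. Hodor, La, Micek and Rambaud \cite{HLMR24,HLMR26}, building on Illingworth, Scott and Wood \cite{ISW24}, showed that their growth in the radius is governed, up to a linear factor, by the \emph{rooted $2$-treedepth} of the excluded minors. We use the same hierarchy of graphs, and we borrow their scheme of induction on rich models.

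\subsection{Our Results}

Fix $l\ge2$. To each infinite proper minor-closed family $\cC$ we associate an integer $k\ge 1$, its \emph{level} (Definition~\ref{def:level}). Our main result, Theorem~\ref{thm:main}, is that
\[
\max\{\lvr(G): G\in\cC,\ |V(G)|\le n\}=\Theta\!\left(\frac{\log n}{\log^{(k)}n}\right).
\]
The level is $t-1$ for $K_t$-minor-free graphs, and $s$ for $K_{s,t}$-minor-free graphs with $s\le t$. The tight bounds quoted above for trees, planar graphs, bounded genus and bounded treewidth are special cases.

Beyond minor-closed families, every family of bounded expansion has $\lvr(G)=O(\log n/\log^{(c)}n)$ for some constant $c$ (Theorem~\ref{thm:be}). We do not claim the weaker bound $O(\log n)$ for these families, which we believe is due to Dvo\v{r}\'ak.

For degenerate graphs we remove the logarithmic factor from the bound of \cite{IMMR24} for every $l$ (Theorem~\ref{thm:deg}). This gives the tight order $n^{1/3}$ for $l\in\{2,3\}$. For $l\ge4$ we have no matching lower bound for degenerate graphs. We also do not optimize the dependence of the constants on $l$.

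\section{Preliminaries}

Graphs are finite and simple, and logarithms are to base $2$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. We write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$. A set \emph{hits} a family of sets if it meets each member.

Let $\cP$ be a family of pairwise disjoint non-empty sets of vertices of $G$, called \emph{pieces}. A \emph{partial $p$-ranking} of $\cP$ in $G$ gives colors to some of the pieces, subject to the following condition on each path of length at most $p$: if the path meets a colored piece, then exactly one of the pieces it meets has the highest color among them. When the pieces are the single vertices and all are colored, this is a $p$-vertex ranking.

To \emph{stack} partial colorings $\varphi_1,\varphi_2,\dots$, we give them disjoint palettes, each entirely above the next, and let every piece keep the highest color offered to it. Given a path, consider the first $\varphi_i$ that colors a piece meeting it. This proves the following.

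\begin{observation}\label{ob:stack}
If each $\varphi_i$ satisfies the above condition on all paths of length at most $p$ that avoid the pieces colored by $\varphi_1,\dots,\varphi_{i-1}$, then the stack is a partial $p$-ranking.
\end{observation}

Let $L(y)=\log(1+y)$, let $L^{(j)}$ be its $j$-fold iterate, and put
\[
g_k(y)=\frac{y}{L^{(k-1)}(y)}\qquad (k\ge1,\ y\ge1).
\]
Thus $g_1=1$ and $g_k(\log n)=\Theta(\log n/\log^{(k)}n)$. Since $L^{(k-1)}$ is increasing and concave and fixes $0$ and $1$, the function $g_k$ is non-decreasing, $g_k(1)=1$, and
\begin{equation}\label{eq:g}
g_k(\lambda y)\le\lambda g_k(y)\qquad\text{for all }\lambda\ge1.
\end{equation}

We need three facts about tree decompositions. An induced subgraph always inherits a tree decomposition by intersecting the bags with its vertex set.

\begin{lemma}[{\cite[(8.7)]{RS86}}]\label{lem:helly}
Let $G$ have a tree decomposition, and let $\cF$ be a family of connected sets without $d+1$ pairwise disjoint members. Then some union of at most $d$ bags hits $\cF$.
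\end{lemma}

Call a set $D$ \emph{two-sided} if $N(D)$ is covered by at most two connected sets that are disjoint from $D$. The next lemma is known \cite{FN06,HLMR24}, and we include its short proof.

\begin{lemma}\label{lem:natural}
Given a tree decomposition of a connected graph $G$, there is another one, each of whose bags lies in a bag of the first, with the following property. Any $t$ bags are contained in a union $W$ of at most $2t$ bags such that every component of $G-W$ is two-sided.
\end{lemma}

\begin{proof}
Among the decompositions $(B_x)_{x\in V(T)}$ whose bags lie in the given bags, take one minimizing $\sum_x|B_x|^2$. For an edge $xy$ of $T$, let $V_{x,y}$ be the union of the bags on the side of $x$. Suppose that $G[V_{x,y}]$ has components $K_1,\dots,K_s$ with $s\ge2$. Replace this side of $T$ by $s$ copies attached to $y$, and intersect the bags of the $i$-th copy with $K_i$. The result is a tree decomposition. As $G$ is connected, each $K_i$ has a neighbor outside $V_{x,y}$, and hence meets $B_x$. So $B_x$ is properly split and the sum decreases, a contradiction. Therefore every $V_{x,y}$ is connected or empty.

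Root $T$ and close the $t$ given nodes under lowest common ancestors. We get a set $Y$ of at most $2t$ nodes such that each component of $T-Y$ has at most two neighbors in $Y$. Let $W=\bigcup_{x\in Y}B_x$, and let $D$ be a component of $G-W$. All bags meeting $D$ belong to one component $T'$ of $T-Y$. Each vertex of $N(D)$ lies in $B_x$ for one of the at most two edges $xy$ with $x\in Y$ and $y\in T'$. The corresponding sets $V_{x,y}$ cover $N(D)$ and avoid $D$.
\end{proof}

The \emph{torso} of a bag is the graph it induces, with its intersection with each adjacent bag completed to a clique. A \emph{layering} is a partition of the vertices into a sequence of layers such that each edge lies within one layer or two consecutive layers. We use the graph minor structure theorem in the following form.

\begin{theorem}[\cite{RS03,DMW17}]\label{thm:structure}
For every $t$ there is an integer $a$ such that every $K_t$-minor-free graph has a tree decomposition with the following property. Each torso $G_x$ has a set $A_x$ of at most $a$ vertices such that $G_x-A_x$ has a tree decomposition and a layering in which every bag meets every layer in at most $a$ vertices.
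\end{theorem}

\section{Minor-Excluded Graph Families}

For a non-empty graph $X$ and integers $h\ge0$, $d\ge1$, define a rooted graph $T_{h,d}(X)$ as follows. The graph $T_{0,d}(X)$ is a single vertex. For $h\ge1$, join a root to all vertices of $d$ disjoint copies of $X$. Then identify each vertex of these copies with the root of its own new copy of $T_{h-1,d}(X)$.

\begin{definition}\label{def:level}
Let $U_{1,d}$ be the edgeless graph on $d$ vertices, and let $U_{k+1,d}=T_{d,d}(U_{k,d})$. The \emph{level} of an infinite proper minor-closed family $\cC$ is the largest $k$ such that $U_{k,d}\in\cC$ for all $d$.
\end{definition}

By induction, $U_{k,d}$ has treewidth $k-1$ and contains $K_k$, and $U_{k+1,d}$ contains $K_{k,d}$. Since $\cC$ contains all edgeless graphs but not all cliques, its level is well defined. For $k\ge2$, deleting the root of $U_{k,d+1}$ leaves at least $d+1$ disjoint copies of $U_{k,d}$. Hence any disjoint union of copies of $U_{k,d}$ is a subgraph of some $U_{k,d'}$. In the terminology of \cite{HLMR26}, the level is one less than the minimum rooted $2$-treedepth of a graph outside $\cC$.

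\begin{theorem}\label{thm:main}
Fix $l\ge2$ and an infinite proper minor-closed family $\cC$ of level $k$. The maximum of $\lvr(G)$ over the graphs $G\in\cC$ with at most $n$ vertices is $\Theta(\log n/\log^{(k)}n)$.
\end{theorem}

Since $K_t$ has treewidth $t-1$, and $K_{s,t}$ has treewidth $s$ for $s\le t$, the facts above give the following.

\begin{corollary}
For fixed $l\ge2$, this maximum is $\Theta(\log n/\log^{(t-1)}n)$ for $K_t$-minor-free graphs $(t\ge2)$, and $\Theta(\log n/\log^{(s)}n)$ for $K_{s,t}$-minor-free graphs $(1\le s\le t)$.
\end{corollary}

\subsection{Upper Bound}

We first outline the argument. We take an arbitrary tree decomposition, whose bags may be huge, and split the graph into pieces that each lie in a bag. The pieces are ranked by induction on the excluded graph. Excluding a star costs a constant number of colors. Adding a universal vertex to the excluded graph costs one more iteration of the logarithm, while passing from $T_{1,d}$ to $T_{h,d}$ costs only a constant factor. At the end, the structure theorem supplies bags for which a ranking of the pieces can be turned into a ranking of the vertices.

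Throughout this subsection $p=3l$, a path is \emph{short} if its length is at most $p$, and partial rankings are partial $p$-rankings.

\begin{definition}
Let $G$ be a graph with a tree decomposition, and let $c\ge1$. A \emph{$(k,c)$-system} in $G$ is a family $\cP$ of pieces, each contained in a bag, such that:
\begin{enumerate}
\item[(S1)] every component of $G-\bigcup\cP$ has neighbors in at most $c$ pieces;
\item[(S2)] for every real $y\ge1$ and every choice of at most $2^y$ pieces, some partial ranking of $\cP$ with at most $c\,g_k(y)$ colors assigns a color to all the chosen pieces.
\end{enumerate}
\end{definition}

Any family of at most $c$ pieces contained in bags is a $(k,c)$-system, as we may give the pieces distinct colors. Systems can be composed.

\begin{lemma}\label{lem:compose}
Let $\cP$ be a $(k,c)$-system in $G$. For each component $D$ of $G-\bigcup\cP$, let $\cP_D$ be a possibly empty $(k,c')$-system in $G[D]$. Then $\cP\cup\bigcup_D\cP_D$ is a $(k,c'')$-system in $G$, where $c''=c(1+\log c)+c'$.
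\end{lemma}

\begin{proof}
Property (S1) holds with $c+c'$. For (S2), choose at most $2^y$ pieces. Take the chosen pieces of $\cP$, together with the pieces meeting $N(D)$ for every $D$ that contains a chosen piece. These are at most $c2^y$ pieces of $\cP$. By \eqref{eq:g}, a partial ranking of $\cP$ with at most $c(1+\log c)g_k(y)$ colors covers them. In each such $D$, apply (S2) to the chosen pieces of $\cP_D$, using one common palette of at most $c'g_k(y)$ colors. A path that meets such a $D$ and avoids the colored pieces of $\cP$ stays inside $D$. So we may stack the first ranking above the others.
\end{proof}

A \emph{model} of $X$ in $G$ is a family of disjoint connected \emph{branch sets} $(B_v)_{v\in V(X)}$, with an edge between $B_u$ and $B_v$ for every edge $uv$ of $X$. For a family $\cF$ of connected sets, the model is \emph{$\cF$-rich} if every branch set contains a member of $\cF$.

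\begin{definition}
A graph $X$ is \emph{$k$-good} if there is a constant $c$ with the following property. For every graph $G$, every tree decomposition of $G$, and every family $\cF$ of connected sets for which $G$ has no $\cF$-rich model of $X$, there is a $(k,c)$-system in $G$ whose union hits $\cF$.
\end{definition}

Subgraphs of $k$-good graphs are $k$-good. In verifying the definition we may assume that $G$ is connected, since components can be treated separately.

Write $X^+$ for $X$ with a new vertex adjacent to all others, and $X\cup K_1$ for $X$ with a new isolated vertex. For a connected set $C$ and a set $D$ disjoint from it, let $\cF(C,D)$ be the family of connected subsets of $D$ that contain a member of $\cF$ and have a neighbor in $C$. Merging $C$ with the branch set of the isolated vertex shows the following.

\begin{observation}\label{ob:cone}
An $\cF(C,D)$-rich model of $X\cup K_1$ in $G[D]$ yields an $\cF$-rich model of $X^+$ in $G$.
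\end{observation}

\begin{lemma}\label{lem:star}
Every star $K_{1,d}$ is $1$-good.
\end{lemma}

\begin{proof}
Let $G=(V,E)$ be connected, with no $\cF$-rich model of $K_{1,d}$. Start with $C_0=S_0=\{v\}$ for any vertex $v$. Given a connected set $C_i\ne V$, the family $\cF_i=\cF(C_i,V\setminus C_i)$ has no $d+1$ disjoint members, by Observation~\ref{ob:cone}. By Lemma~\ref{lem:helly}, it is hit by a set $W_i\subseteq V\setminus C_i$ that is covered by $d$ bags. Let $C_i'$ be the component of $G-W_i$ containing $C_i$, and put
\[
S_{i+1}=N(C_i')\subseteq W_i,\qquad C_{i+1}=C_i'\cup S_{i+1}.
\]
The set $C_{i+1}$ is connected and contains $C_i\cup N(C_i)$, so eventually we reach $V$. Every edge leaving $C_i$ starts in $S_i$. Split each $S_i$ into at most $d$ pieces contained in bags.

A component $D$ of $G-\bigcup_iS_i$ is a component of some $G[C_i'\setminus C_i]$. Its neighbors lie in $S_i\cup S_{i+1}$, hence in at most $2d$ pieces. It has a neighbor in $C_i$ and avoids $W_i$, so it contains no member of $\cF$. Thus the union of the pieces hits $\cF$.

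Finally, $N(C_i)\subseteq C_{i+1}$ implies that $S_i$ and $S_j$ are at distance at least $|i-j|$. Give the $m$-th piece of $S_i$ the color $(i\bmod(p+1),\,m)$. No short path meets two pieces of equal color, so we have a $(1,d(p+1))$-system.
\end{proof}

The next lemma is the heart of the proof. Giving a separate palette to a few heavy regions is analogous to the treatment of ``dangerous'' vertices in \cite{BDJM20}.

\begin{lemma}\label{lem:cone}
If $X\cup K_1$ is $k$-good, then $X^+$ is $(k+1)$-good.
\end{lemma}

\begin{proof}
Let $G$ be connected, with no $\cF$-rich model of $X^+$. We may assume that its tree decomposition has the property in Lemma~\ref{lem:natural}. Neighborhoods are taken in $G$, and all constants depend only on $X$, $k$ and $p$.

\medskip\noindent\emph{Step 1: a tree of regions.}
We build a rooted tree of connected sets, called \emph{regions}, with root $V(G)$. Each region $D$ receives a non-empty $(k,c)$-system $\cP_D$ in $G[D]$, with union $S_D$. The children of $D$ are the components of $G[D]-S_D$ that contain a member of $\cF$. We ensure that
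\begin{equation}\label{eq:region}
\text{every child $D'$ of $D$ is two-sided, and } N(D')\subseteq S_D.
\end{equation}
By (S1), $N(D')$ then meets at most $c$ pieces of $\cP_D$. We call them the \emph{boundary pieces} of $D'$.

For the root, apply Lemma~\ref{lem:natural} to one non-empty bag, and split the resulting set $W$ into at most two pieces.

Let $D$ be any other region. Then $\emptyset\ne N(D)\subseteq C_1\cup C_2$ for some connected sets $C_1,C_2$ disjoint from $D$, possibly equal. Put $\cF_i=\cF(C_i,D)$. By Observation~\ref{ob:cone}, $G[D]$ has no $\cF_i$-rich model of $X\cup K_1$. Take a system in $G[D]$ whose union hits $\cF_1$. In each remaining component, take a system whose union hits the members of $\cF_2$ inside it. By Lemma~\ref{lem:compose}, together they form a $(k,c_1)$-system for some constant $c_1$. It is non-empty, because $D\in\cF_1\cup\cF_2$.

Let $E$ be a component that is left in $G[D]$ and contains a member of $\cF$. As $E\notin\cF_1\cup\cF_2$, it has no neighbor outside $D$. So $N(E)$ is covered by $c_1$ pieces, and hence by $c_1$ bags. Apply Lemma~\ref{lem:natural} to these bags, and split $E\cap W$ into at most $2c_1$ new pieces. Since $N(E)\subseteq W$, the components of $G[E\setminus W]$ are components of $G-W$, and so they are two-sided. Doing this for each such $E$ gives $\cP_D$. It satisfies \eqref{eq:region}, and by Lemma~\ref{lem:compose} it is a $(k,c)$-system for a constant $c\ge2$ that does not depend on $D$.

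Let $\cP=\bigcup_D\cP_D$. Consider a component $E$ of $G-\bigcup\cP$, and let $D$ be the deepest region containing it. Then $E$ is a component of $G[D]-S_D$ that is not a child of $D$. Hence $E$ contains no member of $\cF$, and it has neighbors in at most $c$ pieces of $\cP_D$ and $c$ boundary pieces of $D$. So $\bigcup\cP$ hits $\cF$, and (S1) holds.

It remains to prove (S2). Choose a non-empty set of at most $2^y$ pieces, and put
\[
z=\max\{1,L(y)/2\},\qquad M=2^z .
\]
Note that $z\le y$ and $M\le2\sqrt y$. Let $w(D)$ be the number of chosen pieces contained in $D$. From now on we ignore the regions with $w(D)=0$.

\medskip\noindent\emph{Step 2: the top colors.}
Let $q=p+1$. For a region $D$ at depth $iq$ with $i\ge1$, let $D^*$ be its ancestor at depth $(i-1)q$. Call $D$ \emph{heavy} if $w(D)>w(D^*)/M$, and call the boundary pieces of heavy regions \emph{top pieces}. Fewer than $M$ heavy regions share the same $D^*$. Give their boundary pieces distinct colors, using the same palette of at most $cM$ colors for every $D^*$.

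This is a partial ranking. Indeed, map each vertex to the deepest region containing it. By \eqref{eq:region}, the ends of an edge are mapped to equal or adjacent nodes of the tree. Top pieces are mapped to depths of the form $iq-1$. If a short path meets two top pieces, their nodes are at distance less than $q$. So they have the same depth $iq-1$ and the same ancestor at depth $(i-1)q$, and the two pieces have different colors.

\medskip\noindent\emph{Step 3: a ranking inside each region.}
Fix a region $D$, and let $J\ge0$ be minimal with $M^{2^J}\ge w(D)$. For $0\le j\le J$, let $\cQ_j$ consist of the boundary pieces of those children $D'$ that satisfy $w(D')\ge w(D)/M^{2^j}$. Add the chosen pieces of $\cP_D$ to $\cQ_J$. Then $|\cQ_j|\le cM^{2^j}$. By (S2) and \eqref{eq:g}, some partial ranking of $\cP_D$ in $G[D]$ colors all of $\cQ_j$ using at most
\[
c\,g_k(2^jz+\log c)\le 2^jc(1+\log c)\,g_k(z)
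\]
colors. Stack these rankings, with $j=0$ highest. Number the resulting colors $1,2,\dots$ \emph{from the highest down}, and let $\rho_D(Q)$ be the number given to a colored piece $Q$. Put $\gamma=4c(1+\log c)g_k(z)$. Summing the geometric series up to the first $j$ with $Q\in\cQ_j$ gives
\begin{equation}\label{eq:rho}
\rho_D(Q)\le\gamma\Bigl(1+\frac1z\log\frac{w(D)}{w(D')}\Bigr)
\quad\text{for each boundary piece $Q$ of a child $D'$.}
\end{equation}
Summing up to $J$ gives $\rho_D(Q)\le\gamma(1+y/z)$ for every colored piece $Q$.

\medskip\noindent\emph{Step 4: combining the rankings.}
Put $s(D)=0$ if $D$ is the root or is heavy. For any other region $D'$, with parent $D$, put
\[
s(D')=s(D)+\max\{\rho_D(Q): Q\text{ is a boundary piece of }D'\}.
\]
Give each non-top piece $Q\in\cP_D$ that was colored in Step 3 the \emph{position} $s(D)+\rho_D(Q)$. Positions serve as colors: a smaller position is a higher color, and all of them are below the top colors. Every chosen piece is now colored.

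By Observation~\ref{ob:stack}, we only need to check a short path $R$ that avoids the top pieces and meets a piece having a position. Let $Q\in\cP_D$ have the least position among the pieces meeting $R$. We claim that $R$ lies in $D$. Otherwise $R$ meets a boundary piece of $D$. That piece is not a top piece, so $D$ is not heavy. Its position is then at most $s(D)$, which is smaller than the position of $Q$, a contradiction.

If $R$ meets a piece $Q'\in\cP_{D'}$ with the same position as $Q$, then likewise $R$ lies in $D'$. Thus $Q$ meets $D'$ and $Q'$ meets $D$. A piece of $\cP_D$ meets no region other than $D$ and its ancestors, so $D=D'$. Since $\rho_D$ describes a partial ranking in $G[D]$, we get $Q=Q'$.

It remains to count the colors. Given $D$, let $D_0,\dots,D_m=D$ be the path in the tree from the deepest ancestor of $D$ (possibly $D$ itself) that is heavy or is the root. The depth of $D_0$ is a multiple of $q$, and none of $D_q,D_{2q},\dots$ is heavy. So $w$ drops by a factor of at least $M$ every $q$ steps, and $m\le q(1+y/z)$. The logarithms in \eqref{eq:rho} telescope along this path, which gives $s(D)\le\gamma(m+y/z)$. The total number of colors is therefore
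\[
O\Bigl(M+g_k(z)\frac yz\Bigr)=O\Bigl(\sqrt y+\frac{y}{L^{(k-1)}(z)}\Bigr)=O(g_{k+1}(y)).
\]
The last step uses $L^{(k)}(y)\le L^{(k-1)}(2z)\le2L^{(k-1)}(z)$ and $L^{(k)}(y)\le L(y)=O(\sqrt y)$.
\end{proof}

\begin{lemma}\label{lem:tree}
If $T_{1,d}(X)$ is $k$-good for all $d$, then $T_{h,d}(X)$ is $k$-good for all $h,d\ge1$.
\end{lemma}

\begin{proof}
We use induction on $h$. Let $h\ge2$, and suppose that $G$ has no $\cF$-rich model of $T_{h,d}(X)$. Put $x=|V(X)|$ and $Y=T_{h-1,d+x}(X)$. Let $\cF'$ be the family of connected sets that contain an $\cF$-rich model of $Y$.

Suppose that $(B_v)$ is an $\cF'$-rich model of $T_{1,d}(X)$, and fix an edge of $G$ realizing each edge of $T_{1,d}(X)$. For a non-root vertex $v$, the set $B_v$ contains at most $x$ ends of these edges. It also contains an $\cF$-rich model of $Y$, which we extend so that its branch sets partition $B_v$. Apart from its root, $Y$ consists of $d+x$ parts, each being a copy of $X$ with everything attached to it. For at least $d$ parts, the branch sets contain none of the fixed ends. Keep $d$ such parts, and merge all other parts into the branch set of the root. Now $B_v$ contains an $\cF$-rich model of $T_{h-1,d}(X)$ whose root branch set contains all the fixed ends in $B_v$. Doing this for every non-root $v$ produces an $\cF$-rich model of $T_{h,d}(X)$, a contradiction.

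Hence $G$ has a system $\cP$ whose union hits $\cF'$. A component of $G-\bigcup\cP$ is not in $\cF'$, so it has no $\cF$-rich model of $Y$. Apply the induction hypothesis in each component, and then Lemma~\ref{lem:compose}.
\end{proof}

\begin{proposition}\label{prop:good}
For all $k,d\ge1$, the graph $U_{k+1,d}$ is $k$-good.
\end{proposition}

\begin{proof}
We use induction on $k$. By Lemma~\ref{lem:tree}, it suffices to show that $Z^+$ is $k$-good whenever $Z$ is a disjoint union of copies of $U_{k,d}$. For $k=1$ this is Lemma~\ref{lem:star}. For $k\ge2$, the graph $Z\cup K_1$ is a subgraph of some $U_{k,d'}$, so it is $(k-1)$-good, and Lemma~\ref{lem:cone} applies.
\end{proof}

We now pass from pieces to vertices. Call a set $Q$ \emph{$a$-thin} in $G$ if there are a set $A\subseteq V(G)$ with $|A|\le a$ and a labeling of $Q\setminus A$ by $1,\dots,a(l+1)$, such that no path of length at most $l$ in $G-A$ joins two distinct vertices with the same label. Subsets of $a$-thin sets are $a$-thin.

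\begin{lemma}\label{lem:thin}
For every $t$ there is an integer $a$ such that every $K_t$-minor-free graph $G$ has a tree decomposition whose bags are $a$-thin.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:structure}, and add $A_x$ to every bag in the decomposition of $G_x-A_x$. This gives a decomposition of $G_x$. For adjacent nodes $x,y$, the set $V(G_x)\cap V(G_y)$ is a clique in both torsos, so it lies in a bag of each of the two decompositions. Joining two such bags for every edge $xy$ gives a tree decomposition of $G$.

Let $B$ be a bag coming from $G_x$, and take $A=A_x$. Label each vertex of $B\setminus A$ by its layer modulo $l+1$, together with its index among the at most $a$ vertices of $B$ in that layer. Distinct vertices with equal labels are then at distance more than $l$ in $G_x-A$. The same holds in $G-A$, because each excursion of a path outside $V(G_x)$ can be replaced by an edge of the torso.
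\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $V(G)$ is partitioned into $a$-thin pieces, and that a partial $3l$-ranking $\varphi$ with $K$ colors assigns a color to every piece. Then $\lvr(G)\le a(l+2)K$.
\end{lemma}

\begin{proof}
Write $\varphi(v)$ for the color of the piece containing $v$. For a piece $Q$, let $A_Q$ and $\psi_Q$ be the set and the labeling that witness its thinness. Extend $\psi_Q$ to $A_Q$ by distinct labels from $a(l+1)+1,\dots,a(l+2)$. Say that $Q$ \emph{claims} a vertex $v\in Q\cup A_Q$ if some path of length at most $l$ from $Q$ to $v$ has $\varphi\le\varphi(Q)$ on all its vertices. Every vertex is claimed by its own piece. Color $v$ by the lexicographically largest pair $(\varphi(Q),\psi_Q(v))$ over the pieces $Q$ that claim it.

Suppose that distinct vertices $u,v$ have the same color $(i,j)$, obtained from pieces $Q,Q'$, and are joined by a path $R$ of length at most $l$ with no higher color. Then $\varphi\le i$ on $R$. So $Q$ and $Q'$ are joined by a path of length at most $3l$ on which $\varphi\le i$, and hence $Q=Q'$. As $\psi_Q(u)=\psi_Q(v)$, both vertices lie in $Q\setminus A_Q$. By thinness, $R$ contains a vertex $x\in A_Q$. The part of $R$ from $u$ to $x$ shows that $Q$ claims $x$. Since $\psi_Q(x)>j$, the color of $x$ is higher than $(i,j)$, a contradiction.
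\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By the definition of the level, $U_{k+1,d}\notin\cC$ for some $d$. Let $G\in\cC$ have at most $n$ vertices, with $n\ge2$. Then $G$ has no model of $U_{k+1,d}$, and in particular it excludes a fixed clique as a minor. Take the tree decomposition from Lemma~\ref{lem:thin}, and apply Proposition~\ref{prop:good} with $\cF$ the family of all single vertices. We obtain a $(k,c)$-system that partitions $V(G)$ into at most $n$ pieces, each of them $a$-thin. By (S2) with $y=\log n$ and Lemma~\ref{lem:lift},
\[
\lvr(G)\le a(l+2)\,c\,g_k(\log n)=O(\log n/\log^{(k)}n).\qedhere
\]
\end{proof}

\subsection{Lower Bound}

The construction is that of \cite{BDJM20}. We give the argument in order to check that the graphs lie in $\cC$.

\begin{lemma}\label{lem:boost}
If $\us(X)=s$, $h\ge1$ and $d\ge hs$, then $\us(T_{h,d}(X))>hs$.
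\end{lemma}

\begin{proof}
Suppose that $\varphi$ is a $2$-vertex ranking with colors $1,\dots,hs$. The neighbors of a vertex $v$ with color at least $\varphi(v)$ have distinct colors, all greater than $\varphi(v)$. So there are fewer than $d$ of them. If $v$ has $d$ copies of $X$ attached to it, then one copy is colored entirely below $\varphi(v)$. That copy uses at least $s$ colors, so it has a vertex of color at most $\varphi(v)-s$. Starting at the root and repeating this $h$ times, we reach a color that is not positive, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We show by induction on $k$ that, for large $n$, some subgraph of some $U_{k,d}$ has at most $n$ vertices and us-number $\Omega(\log n/\log^{(k)}n)$. This suffices, as $\lvr\ge\us$. For $k=1$ take a single vertex.

For the step from $k$ to $k+1$, let $X$ be the graph given for $k$ with at most $\log n$ vertices. Then $s=\us(X)=\Omega(\log\log n/\log^{(k+1)}n)$ and $s\le\log n$. Put $h=\lfloor\log n/(4\log\log n)\rfloor$ and $d=hs$. The graph $T_{h,d}(X)$ is a subgraph of some $U_{k+1,d'}$. It has at most $(1+d|V(X)|)^h\le(\log n)^{4h}\le n$ vertices. By Lemma~\ref{lem:boost}, its us-number exceeds $hs=\Omega(\log n/\log^{(k+1)}n)$.
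\end{proof}

\section{Families of Bounded Expansion}

Given an ordering of $V(G)$, let $R(v)$ be the set of vertices $u$ for which some path of length at most $l$ from $v$ to $u$ has $u$ as its earliest vertex. In particular $v\in R(v)$. The \emph{weak $l$-coloring number} of $G$ is the minimum of $\max_v|R(v)|$ over all orderings. A family has bounded expansion if and only if this number is bounded on the family for each $l$ \cite{Z09}. Examples include the graphs excluding a fixed topological minor.

\begin{theorem}\label{thm:be}
Fix $c\ge2$. Every $n$-vertex graph $G$ with weak $l$-coloring number at most $c$ satisfies $\lvr(G)=O(\log n/\log^{(c)}n)$.
\end{theorem}

By Theorem~\ref{thm:main}, no fixed number of iterations of the logarithm works for all families of bounded expansion. The proof gives each vertex a weight, of a kind also used in \cite{MM26}, and looks for a gap among the weights in $R(v)$.

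\begin{proof}
Fix an ordering with $|R(v)|\le c$ for all $v$. Going from the last vertex to the first, define
\[
w(u)=1+\frac1{2c}\sum_{v\ne u\,:\ u\in R(v)}w(v).
\]
The total weight $W$ satisfies $W\le n+W/2$, so $1\le w(u)\le2n$. Also, for any $u$ and any $b>0$, at most $2cb$ vertices $v\ne u$ have $u\in R(v)$ and $w(u)\le b\,w(v)$.

Let $n$ be large, and put $\lambda=(\log^{(c)}n)/(8c^2)$. Define $b_1=1$, then $b_{j+1}=2^{4c^2\lambda b_j}$ for $1\le j<c$, and $b_{c+1}=\infty$. This sequence is increasing. Induction gives $b_j\le(\log^{(c+1-j)}n)^{1/2}$ for $2\le j\le c$, so $b_c\le\sqrt{\log n}$.

For each $v$ there are at most $c-1$ ratios $w(u)/w(v)$ with $u\in R(v)\setminus\{v\}$. Choose $j(v)\in\{1,\dots,c\}$ such that none of them lies in $(b_{j(v)},b_{j(v)+1}]$. Say that distinct vertices $v,v'$ \emph{conflict} if $j(v)=j(v')=j$ and some $u\in R(v)\cap R(v')$ has $w(u)\le b_j\min\{w(v),w(v')\}$. A vertex $v$ has at most $c(2cb_{j(v)}+1)\le3c^2b_{j(v)}$ conflicts. Put $\tau(v)=\lfloor(\log w(v))/\lambda\rfloor$. We can greedily choose integers $h(v)$ with
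\[
\tau(v)\le h(v)\le\tau(v)+3c^2b_{j(v)}
\]
that differ on conflicting vertices. Color $v$ by the pair $(h(v),j(v))$, ordered lexicographically. This uses $O((\log n)/\lambda+\sqrt{\log n})$ colors.

Suppose that $v\ne v'$ have the same color, with $j(v)=j$, and are joined by a path of length at most $l$. The earliest vertex $u$ of the path lies in $R(v)\cap R(v')$. Since $v$ and $v'$ do not conflict, we may assume that $w(u)>b_jw(v)$. By the choice of $j(v)$, we have $j<c$ and $w(u)>b_{j+1}w(v)$. Hence
\[
h(u)\ge\tau(u)>\tau(v)+4c^2b_j-1\ge h(v),
\]
and $u$ has a higher color than $v$.
\end{proof}

\section{Degenerate Graphs}

A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. In this section $r=\lfloor l/2\rfloor$, and the implied constants depend on $d$ and $l$.

\begin{theorem}\label{thm:deg}
Fix $d\ge1$ and $l\ge2$. Every $d$-degenerate graph $G$ on $n$ vertices satisfies $\lvr(G)=O(n^{1-2/(2r+1)})$.
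\end{theorem}

There are $2$-degenerate graphs with us-number $\Omega(n^{1/3})$ \cite{KNS15}. So for $d\ge2$ and $l\in\{2,3\}$, the maximum $l$-vr-number is $\Theta(n^{1/3})$.

As in \cite{IMMR24}, we count paths using an orientation, color at random, and repair the coloring with higher colors. The difference is that we postpone exceptional vertices to a later round, instead of proving that there are none. The costs of the rounds then form a geometric series. Here the pieces are single vertices.

\begin{lemma}\label{lem:round}
Let $G$ be a $d$-degenerate graph on $n$ vertices, let $\Delta\ge1$, and let $U\subseteq V(G)$ have $|U|\le n/\Delta$. Then there are a set $U'$ with $|U'|\le n/(2\Delta)$ and a partial $l$-ranking of $G-U'$ with $O(\Delta^{r-1/2})$ colors that colors all of $U\setminus U'$.
\end{lemma}

\begin{proof}
Orient $G$ with all out-degrees at most $d$. Let $W_1$ be the set of vertices of degree more than $16d\Delta$, and $W_2$ the set of vertices with more than $9d$ neighbors in $U$. We have $|W_1|\le n/(8\Delta)$, since $G$ has at most $dn$ edges. Each vertex of $W_2$ has more than $8d$ in-neighbors in $U$, so $|W_2|\le|U|/8\le n/(8\Delta)$. Put $G'=G-(W_1\cup W_2)$.

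All paths below lie in $G'$ and have length at most $l$. When a path is traversed, an edge is \emph{backward} if it is used against its orientation. A given vertex starts $O(\Delta^j)$ paths with at most $j$ backward edges. Any path of length $m$ has a direction with at most $\lfloor m/2\rfloor$ backward edges.

Assign a \emph{guard} to each non-trivial path with both ends in $U$. For a single edge, the guard is one of its ends. Otherwise, traverse the interior of the path in a direction with at most $r-1$ backward edges, and take its first vertex. An interior extends in at most $(9d)^2$ ways to a path with both ends in $U$. So each vertex guards $O(\Delta^{r-1})$ paths.

Color the vertices of $U\cap V(G')$ independently and uniformly with $\lceil\Delta^{r-1/2}\rceil$ colors. Let $P$ be the set of guards of the paths whose two ends get the same color. Each vertex lies in $P$ with probability $O(\Delta^{-1/2})$.

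Call a traversed path \emph{special} if its first edge is backward and it has at most $r$ backward edges. There are $O(n\Delta^{r-1})$ special paths, since the first edge can be chosen in at most $dn$ ways. By linearity of expectation, we can fix a coloring for which at most $Cn\Delta^{r-3/2}$ special paths end in $P$, where $C$ is a constant. Let $W_3$ be the set of vertices that start more than $4C\Delta^{r-1/2}$ of these. Then $|W_3|\le n/(4\Delta)$, so $U'=W_1\cup W_2\cup W_3$ has the required size.

A path with at most $r$ backward edges consists of an initial run of forward edges, possibly followed by a special path. Hence, in $G-U'$, each vertex starts $O(\Delta^{r-1/2})$ such paths that end in $P$. Join two vertices of $P\setminus U'$ if they are at distance at most $l$ in $G-U'$. The resulting graph has an orientation with out-degrees $O(\Delta^{r-1/2})$, so it has a proper coloring with $O(\Delta^{r-1/2})$ colors. Stack this coloring above the random one. A path that avoids $P$ cannot contain two vertices of $U$ with the same random color, since the guard of the subpath between them would be in $P$. Observation~\ref{ob:stack} completes the proof.
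\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $m=\lceil 2\log n/(2r+1)\rceil$ and $U_0=V(G)$. For $i=0,\dots,m-1$, apply Lemma~\ref{lem:round} to $U_i$ with $\Delta=2^i$. This gives a set $U_{i+1}$ of size at most $n/2^{i+1}$ and a partial $l$-ranking $\varphi_i$ of $G-U_{i+1}$. Let $\varphi_m$ give distinct colors to the vertices of $U_m$, and stack $\varphi_m,\varphi_{m-1},\dots,\varphi_0$ in this order. By downward induction on $i$, every vertex of $U_i$ is colored by one of $\varphi_m,\dots,\varphi_i$. So Observation~\ref{ob:stack} applies, and the stack is an $l$-vertex ranking of $G$. The number of colors is
\[
\frac n{2^m}+\sum_{i<m}O\bigl(2^{i(r-1/2)}\bigr)=O\bigl(n^{1-2/(2r+1)}\bigr).\qedhere
\]
\end{proof}

\end{document}
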